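\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathbb H}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\epsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\der}{\partial}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\res}{\mathbin{\llcorner}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{rem}[The]{Remark}

\begin{document}

\title[Slices of intrinsic submanifolds]{On slices of intrinsic submanifolds and their measure}
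\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
We determine when the coarea formula holds on intrinsically $C^1$ submanifolds of the Heisenberg group $\H^n$. For codimension $k$ and maps with values in $\R^\ell$, the formula was known when $k+\ell\leq n$. We prove it for all Lipschitz maps and all $\ell$ whenever $k<n$, by means of a blow-up theorem for almost every slice. In the remaining codimension $k=n$ we show that it is false for every $\ell$: an intrinsically $C^1$ map may have no critical points on the submanifold, and yet almost all of its slices may be negligible. In particular, the coarea formula fails on intrinsic regular surfaces of $\H^1$, and on hypersurfaces of every stratified group that has $\H^1$ as a quotient.}
\end{quote}

\tableofcontents

\section{Introduction}

The Heisenberg group $\H^n$, equipped with a homogeneous distance, has topological dimension $2n+1$ and Hausdorff dimension $Q=2n+2$. Its natural submanifolds of codimension $k$, with $1\leq k\leq n$, were introduced by Franchi, Serapioni and Serra Cassano \cite{FSSC01,FSSC07}. They are the noncritical level sets of maps with continuous horizontal derivatives. These {\em $C^1_H$ submanifolds} may be fractal from the Euclidean point of view. Nevertheless, they have a tangent group at every point and they satisfy an area formula. They are the building blocks of rectifiable sets, and for $k=1$ they describe the reduced boundaries of sets of finite perimeter.

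After the area formula, the next basic tool of Geometric Measure Theory is slicing. Let $\psi^a$ denote either the Hausdorff or the spherical measure of dimension $a$. Given a $C^1_H$ submanifold $\Si$ of codimension $k$ and a map $u:\Si\to\R^\ell$, with $1\leq\ell\leq 2n-k$, one expects the {\em coarea formula}
\begin{equation}\label{coarea}
\int_\Si h(p)\,\cC\big(T_p\Si,D_\Si u(p)\big)\,d\psi^{Q-k}(p)=\int_{\R^\ell}\int_{\Si\cap u^{-1}(s)}h\,d\psi^{Q-k-\ell}\,ds
\end{equation}
for all Borel functions $h\geq0$. The coarea factor $\cC$ is the constant that makes \eqref{coarea} true for the linearized data. It is positive exactly when the tangential differential $D_\Si u(p)$ is onto, see Subsection~\ref{sub:factor}.

For maps defined on open sets, Magnani proved a general coarea inequality \cite{Mag02} and the equality for $\ell\leq n$, \cite{Mag11}. A slicing formula on hypersurfaces of $\H^n$, $n\geq2$, is due to Monti and Vittone \cite{MV15}. The most general results on submanifolds are those of Julia, Nicolussi Golo and Vittone, who established \eqref{coarea} under the condition
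\begin{equation}\label{split}
k+\ell\leq n,
\end{equation}
first for $C^1_H$ maps \cite[Theorem~1.7]{JNV1} and then for Lipschitz maps \cite{JNV2}.

Condition \eqref{split} ensures that the tangent group of a slice has a complementary subgroup, so that the slice is an intrinsic graph. Without it there is no implicit function theorem. Kozhevnikov \cite{Koz} showed that a single noncritical level set of a $C^1_H$ map from $\H^1$ to $\R^2$ may have zero or infinite $2$-dimensional measure. The removal of the splitting assumption is singled out in \cite{JNV1} as a difficult open problem, already for open subsets of $\H^1$. For maps from $\H^n$ to $\R^{2n}$, the formula was first obtained under H\"older continuity of the differential, see \cite{Koz,MST} and the discussion in \cite{JNV1}. Antonelli and Young \cite{AY} have recently proved it for all Lipschitz maps from $\H^n$ to $\R^{2n}$. Thus, in their setting, the pathological level sets are too few to be seen by the integral in $s$.

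Is the same true on submanifolds, so that \eqref{split} is only a technical restriction? To our knowledge, no case with $k\geq1$ and $k+\ell>n$ had been decided. In this paper we decide all of them. The answer does not depend on $\ell$, and it changes at the critical codimension $k=n$.

\begin{The}[Coarea formula]\label{thm:coarea}
Let $1\leq k<n$ and $1\leq\ell\leq 2n-k$. Then \eqref{coarea} holds for every $C^1_H$ submanifold $\Si\subset\H^n$ of codimension $k$, every Lipschitz map $u:\Si\to\R^\ell$ and every Borel function $h:\Si\to[0,+\infty]$.
\end{The}

The measurability of the inner integral is part of the statement. The proof is given in Section~\ref{sec:blowup}. Our second result shows that in codimension $n$ the formula fails in the strongest way.

\begin{The}[Negligibility theorem]\label{thm:neglig}
Let $1\leq\ell\leq n$. There exist a $C^1_H$ submanifold $\Si\subset\H^n$ of codimension $n$, with $0<\psi^{Q-n}(\Si)<\infty$, and a map $u\in C^1_H(\H^n;\R^\ell)$ such that $D_\Si u(p)$ is onto at every $p\in\Si$ and
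\begin{equation}\label{eq:neglig}
\psi^{Q-n-\ell}\big(\Si\cap u^{-1}(s)\big)=0\qquad\text{for a.e. }s\in\R^\ell.
\end{equation}
Moreover, $u$ maps a subset of $\Si$ of full measure onto a Lebesgue negligible set.
\end{The}

For $h=1$, the left side of \eqref{coarea} is then positive and the right side is zero. No other choice of a positive coarea factor can repair the formula. The simplest instance is a surface in $\H^1$ sliced by a real function. Theorem~\ref{thm:neglig} is proved in Section~\ref{sec:neglig}, and it is transferred to other groups in Section~\ref{sec:other}.

Our method has points in common with the work of Magnani, Tyson and Vittone \cite{MTV} on the measure of transversal $C^1$ submanifolds. Their scheme has two halves. A blow-up theorem computes the density of an ``intrinsic measure'' at the good points. A covering argument disposes of the other points: a degenerate differential confines a small piece of the set to a thin box, and a comparison of volumes bounds the number of disjoint balls involved. We use the second half in Lemma~\ref{lem:cover}. The first half does not apply directly, since slices are not $C^1$. However, mollifying the data in the vertical direction alone turns every slice into a family of transversal $C^1$ submanifolds, one for each scale. The intrinsic measure of these submanifolds varies with the scale at a rate that is {\em quadratic} in the vertical oscillation of the data. When $k<n$ this rate is integrable for almost every slice, and the blow-up passes to the limit.

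Several other ideas are borrowed. The use of a square function to control almost every fiber is due to Antonelli and Young \cite{AY}. The square function estimate that we need is the Hilbertian case of the vertical versus horizontal inequality \cite{ANT,LN}. We apply it on copies of a smaller Heisenberg group, as Chousionis, Li and Young did for hypersurfaces \cite{CLY}. When $k=n$ no such copies are available. Our submanifold is then a variant of the graphs of Naor and Young \cite{NY}, built from oscillations that are elongated along characteristic curves. The new point is to let the slicing function oscillate together with the graph. Each oscillation then changes the horizontal normal by a quantity of order $\beta^2$, while it multiplies the distribution of $u$ by a factor $1-c\,\beta\cos(\cdot)$, as in a Riesz product. After $\beta^{-3}$ oscillations the first effect is still small and the second one is large.

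\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Heisenberg groups and Hausdorff measures}
We write the points of $\H^n$ as $p=(z,t)$, with $z=(x,y)\in\R^n\times\R^n$. The product and the dilations are
\[
(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12(x\cdot y'-y\cdot x')\big),\qquad\delta_r(z,t)=(rz,r^2t).
\]
We use the left invariant vector fields and the contact form
\[
X_j=\der_{x_j}-\tfrac{y_j}2\der_t,\quad Y_j=\der_{y_j}+\tfrac{x_j}2\der_t,\quad T=\der_t=[X_j,Y_j],\quad\theta=dt-\tfrac12(x\cdot dy-y\cdot dx),
\]
and we set $\nabla_H=(X_1,\dots,X_n,Y_1,\dots,Y_n)$. The Kor\'anyi norm $\|p\|=(|z|^4+16t^2)^{1/4}$ is smooth away from $0$, and its horizontal gradient has length at most $1$. We denote by $B(p,r)$ the open balls of the distance $\|p^{-1}q\|$. We also fix a smooth nonincreasing function $\kappa$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

An arbitrary homogeneous distance $d$ is fixed; it is comparable to the Kor\'anyi distance. The measure $\psi^a$ is constructed with the gauge $(\diam_dE)^a$, where $E$ ranges in a family $\mathscr E$. This family consists of the closed sets of positive diameter in the case of the Hausdorff measure, and of the closed $d$-balls in the case of the spherical measure. Given a Radon measure $\nu$ and an exponent $a>0$, we set
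\[
\nu_{p,\rho}(E)=\rho^{-a}\nu(p\,\delta_\rho E),\qquad
\mathfrak m(\nu)=\sup\{\nu(E):0\in E\in\mathscr E,\ \diam_dE\leq1\}.
\]
The number $\limsup_{\rho\to0}\mathfrak m(\nu_{p,\rho})$ is the {\em Federer density} of $\nu$ at $p$. The following is a consequence of \cite[2.10.17--18]{Fed}, see also \cite[Section~2.2]{JNV1}.

\begin{The}\label{thm:federer}
If the Federer density of $\nu$ coincides on a Borel set $A$ with a continuous positive function $\mathfrak d$, then $\nu\res A=\mathfrak d\,\psi^a\res A$.
\end{The}

Convergence of measures is always understood against $C_c(\H^n)$.

\begin{Lem}\label{lem:m}
If $\nu_j\to\nu$ and $\nu_{0,\rho}=\nu$ for all $\rho>0$, then $\mathfrak m(\nu_j)\to\mathfrak m(\nu)$.
\end{Lem}
\begin{proof}
Any sequence of sets $E_j$ admissible for $\mathfrak m$ has a subsequence that converges in the Hausdorff distance. The limit $E$ is either admissible or equal to $\{0\}$. Along this subsequence $\limsup\nu_j(E_j)\leq\nu(E)\leq\mathfrak m(\nu)$. Conversely, if $E$ is admissible and $\lambda<1$, then $\delta_\lambda E$ lies in the interior of an admissible set. Hence $\liminf\mathfrak m(\nu_j)\geq\nu(\delta_\lambda E)=\lambda^a\nu(E)$.
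\end{proof}

\subsection{Intrinsic submanifolds and graphs}\label{sub:graphs}
A continuous map $f$ is of class $C^1_H$ if $\nabla_Hf$ is continuous. In this case
\begin{equation}\label{taylor}
f(q)-f(p)-\nabla_Hf(p)(z_q-z_p)=o\big(d(p,q)\big)
\end{equation}
locally uniformly. The converse is the Whitney extension theorem of \cite{FSSC01}.

\begin{The}\label{thm:whitney}
Let $F\subset\H^n$ be closed and let $v:F\to\R$, $L:F\to\R^{2n}$ be continuous. Assume that $v(q)-v(p)-L(p)\cdot(z_q-z_p)=o(d(p,q))$ uniformly on compact subsets of $F$. Then $v$ has an extension in $C^1_H(\H^n)$ whose horizontal gradient equals $L$ on $F$.
\end{The}

Let $1\leq k\leq n$. A set $\Si$ is a {\em $C^1_H$ submanifold of codimension $k$} if near each of its points it is the zero set of a $C^1_H$ map $f$ into $\R^k$, with $\nabla_Hf$ of rank $k$. Its tangent group is $T_p\Si=\ker\nabla_Hf(p)\times\R$.

Let $\V\simeq\R^k$ be the subgroup of the coordinates $x_1,\dots,x_k$ and let $\W=\{x_1=\dots=x_k=0\}$. By \cite{FSSC07}, after a unitary rotation of $z$ the matrix $(X_1f,\dots,X_kf)$ is invertible near a given point. Such a rotation only replaces $d$ by another homogeneous distance. Near that point, $\Si$ is the image of a graph map $\Phi(w)=w\,\phi(w)$, where $\phi$ is a continuous function from an open subset of $\W$ to $\V$. The area formula \cite[Theorem~1.1]{JNV1} reads
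\begin{equation}\label{area}
\int_\Si h\,d\psi^{Q-k}=\int h(\Phi(w))\,\mathcal A(T_{\Phi(w)}\Si)\,dw .
\end{equation}
Here $dw$ is the Lebesgue measure of $\W$, and $\mathcal A$ is a continuous positive function of the tangent group. We also recall from \cite{FSSC07,FS16} that
\begin{equation}\label{ahlfors}
\psi^{Q-k}(\Si\cap B(p,r))\geq c\,r^{Q-k}
\end{equation}
for $p$ in a compact subset of $\Si$ and $r$ small, with $c>0$ depending on that subset.

A map $u:\Si\to\R^\ell$ is {\em tangentially differentiable} at $p$ if
\[
u(q)-u(p)-L(z_q-z_p)=o(d(p,q))\qquad\text{as }\Si\ni q\to p
\]
for some linear map $L$. The restriction $D_\Si u(p)$ of $L$ to $T_p\Si$ is uniquely determined. By \eqref{taylor}, we may choose $L$ vanishing on the orthogonal complement of $\ker\nabla_Hf(p)$, and we always do so. The main theorem of \cite{JNV2} is the following.

\begin{The}\label{thm:rademacher}
If $k<n$, every Lipschitz map $u:\Si\to\R^\ell$ is tangentially differentiable $\psi^{Q-k}$-almost everywhere.
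\end{The}

\subsection{The coarea factor and a covering lemma}\label{sub:factor}
From now on $1\leq\ell\leq2n-k$ and
\[
D=Q-k-\ell .
\]
Let $\mathbb P$ be a tangent group of codimension $k$ and let $L:\mathbb P\to\R^\ell$ be a linear function of $z$. The measure $E\mapsto\int\psi^D(E\cap L^{-1}(s))\,ds$ on $\mathbb P$ is left invariant and locally finite. Hence it equals $\cC(\mathbb P,L)\,\psi^{Q-k}\res\mathbb P$ for some constant, which is the {\em coarea factor}. It is positive if and only if $L$ is onto.

The next lemma is a form of the coarea inequality, compare \cite{Mag02,JNV1}. We prove it by the covering argument of \cite[Section~4]{MTV}.

\begin{Lem}\label{lem:cover}
Let $\Si$ have codimension $k\leq n$, let $u:\Si\to\R^\ell$ be Lipschitz and let $E\subset\Si$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $\psi^{Q-k}(E)=0$;
\item[(b)] at every $p\in E$ the differential $D_\Si u(p)$ exists and is not onto.
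\end{itemize}
Then $\psi^D(E\cap u^{-1}(s))=0$ for a.e.\ $s\in\R^\ell$.
\end{Lem}
\begin{proof}
{\em Step 1.} It suffices to cover $E$, for every $\delta>0$, by countably many balls $B_i$ of radii $r_i\leq\delta$ such that
\begin{equation}\label{coversum}
\sum_ir_i^D\,\cL^\ell(F_i)\leq C\delta,\qquad F_i:=\overline{u(\Si\cap B_i)},
\end{equation}
with $C$ independent of $\delta$. Indeed, let $h_\delta=\sum r_i^D\mathbf 1_{F_i}$. The balls with $s\in F_i$ cover $E\cap u^{-1}(s)$, so that $\psi^D(E\cap u^{-1}(s))\leq C\liminf_jh_{1/j}(s)$. Fatou's lemma concludes. In case (a), \eqref{coversum} follows from $\cL^\ell(F_i)\leq Cr_i^\ell$.

{\em Step 2.} In case (b) we may assume that $E$ is relatively compact in $\Si$. For $p\in E$, let $\xi$ be a unit vector orthogonal to the image of $D_\Si u(p)$. If $r$ is small, then $u(\Si\cap B(p,r))$ lies in the thin box
\[
\{s:|s-u(p)|\leq Cr,\ |\langle s-u(p),\xi\rangle|\leq\delta r\},
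\]
whose volume is at most $C\delta r^\ell$. By the $5r$-covering theorem, $E$ is covered by such balls $B(p_i,r_i)$ with the balls $B(p_i,r_i/5)$ disjoint. The latter meet $\Si$ inside a fixed set of finite measure, so \eqref{ahlfors} gives $\sum r_i^{Q-k}\leq C$. This proves \eqref{coversum}.
\end{proof}

\section{Blow-up of almost every slice}\label{sec:blowup}

In this section we prove Theorem~\ref{thm:coarea}. We assume $k<n$ and we set $m=k+\ell\leq2n$.

Fix $m$ of the fields $X_j,Y_j$ and call them $Z_1,\dots,Z_m$, with $Z_i=X_i$ for $i\leq k$. Call $K_1,\dots,K_{2n-m}$ the remaining ones, and let $\zeta_1,\dots,\zeta_{2n-m}$ be the coordinates corresponding to the latter. For an $m\times2n$ matrix $M$, let $M_Z$ be the square matrix formed by the columns corresponding to $Z_1,\dots,Z_m$. Let $M_V$ be the upper left $k\times k$ block of $M_Z$. Fix a compact convex set $\cM$ of matrices such that
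\[
\det M_Z\neq0\quad\text{and}\quad|M_V-I|\leq\tfrac14\qquad\text{for all }M\in\cM,
\]
where $|\cdot|$ is the operator norm.

\begin{Def}
A map $G=(f,u)\in C^1_H(\H^n;\R^k\times\R^\ell)$ is {\em adapted} if $\nabla_HG$ takes values in $\cM$ and $G$ coincides with a linear function of $z$ outside a compact set.
\end{Def}

Let $G$ be adapted. Then \eqref{taylor} holds for $G$ uniformly on $\H^n$. For $w\in\W$, the map $\V\ni v\mapsto f(wv)$ has derivative $(\nabla_HG(wv))_V$. Hence it has exactly one zero $\phi(w)$, and
\begin{equation}\label{graphest}
|f(wv)-(v-\phi(w))|\leq\tfrac14|v-\phi(w)|.
\end{equation}
Thus $\Si=\{f=0\}$ is the image of $\Phi(w)=w\phi(w)$, $w\in\W$. We denote its slices by $\Gamma_s=G^{-1}(0,s)$. The form
\[
\eta=\theta\wedge d\zeta_1\wedge\dots\wedge d\zeta_{2n-m}
\]
is left invariant and homogeneous of degree $D$. For $M\in\cM$, it defines a measure $\nu^M$ on $\ker M\times\R$, namely the Lebesgue measure in the coordinates $(\zeta,t)$. This measure is $D$-homogeneous and depends continuously on $M$. We set $j(M)=|\det M_Z|/\det M_V$. Measures are rescaled with the exponent $a=D$.

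\begin{The}[Blow-up theorem]\label{thm:blowup}
Let $G$ be adapted. For a.e.\ $s\in\R^\ell$ there is a Radon measure $\nu_s$ supported in $\Gamma_s$ such that:
\begin{itemize}
\item[(i)] $\nu_s\leq C\psi^D$;
\item[(ii)] $(\nu_s)_{p,\rho}\to\nu^{\nabla_HG(p)}$ as $\rho\to0$, for $\psi^D$-a.e.\ $p\in\Gamma_s$;
\item[(iii)] $\displaystyle\int_{\R^\ell}\nu_s(\chi)\,ds=\int_\W\big(\chi\,j(\nabla_HG)\big)(\Phi(w))\,dw$ for all $\chi\in C_c(\H^n)$.
\end{itemize}
\end{The}

\subsection{Approximation by transversal submanifolds}
Fix a nonnegative $\varphi\in C_c^\infty(-1,1)$ with integral $1$. For $0<r\leq1$ and $p=(z,t)$, define
\[
G_r(p)=\int G(z,t+r^2h)\varphi(h)\,dh,\qquad
\alpha_r(p)=\frac1r\int_{-1}^1|G(z,t+r^2h)-G(p)|\,dh,
\]
and write $G_r=(f_r,u_r)$. Vertical translations commute with $\nabla_H$. Therefore $\nabla_HG_r$ takes values in $\cM$ and converges uniformly to $\nabla_HG$. The derivatives $\der_rG_r$ and $TG_r$ are obtained by integrating $G(z,t+r^2h)$ against the kernels $-2r^{-1}(h\varphi)'$ and $-r^{-2}\varphi'$, which have zero mean. Hence
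\begin{equation}\label{dotG}
|\der_rG_r|+r|TG_r|\leq C\alpha_r,\qquad\lim_{r\to0}\ \sup_{\H^n}\alpha_r=0,
\end{equation}
where the limit follows from \eqref{taylor}. In particular, $(r,p)\mapsto G_r(p)$ is $C^1$ in the Euclidean sense. As above, $\Si^r=\{f_r=0\}$ is the image of a graph map $\Phi^r(w)=w\phi^r(w)$, and $\Phi^r\to\Phi$ locally uniformly.

The set $\Gamma^r_s=G_r^{-1}(0,s)$ is a $C^1$ submanifold. Write $ZG_r=(\nabla_HG_r)_Z$. The tangent space of $\Gamma^r_s$ has the basis
\begin{equation}\label{basis}
T'=T-\sum_i\big((ZG_r)^{-1}TG_r\big)_iZ_i,\qquad K_j'=K_j-\sum_i\big((ZG_r)^{-1}K_jG_r\big)_iZ_i,
\end{equation}
on which $\eta$ takes the value $1$. So $\eta$ is a volume form on $\Gamma^r_s$, and we denote by $\nu^r_s$ the corresponding measure. In the terminology of \cite{MTV}, every point of $\Gamma^r_s$ is transversal, and $\nu^r_s$ is the intrinsic measure up to a bounded factor.

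\begin{Lem}\label{lem:basic}
There is $r_0\in(0,1]$ such that, for all $r\leq r_0$, $s\in\R^\ell$, $p\in\H^n$ and all Borel functions $\chi\geq0$,
\begin{align}
\int_{\R^\ell}\nu^r_s(\chi)\,ds&=\int_\W\big(\chi\,j(\nabla_HG_r)\big)(\Phi^r(w))\,dw,\label{fubini}\\
\nu^r_s(B(p,5r))&\leq Cr^D.\label{upper}
\end{align}
Moreover, if $p\in\Gamma_s$, then $(\nu^r_s)_{p,r}\to\nu^{\nabla_HG(p)}$ as $r\to0$.
\end{Lem}
\begin{proof}
The left side of \eqref{fubini} is the integral of $\chi$ over $\Si^r$ against $|du_r\wedge\eta|$. The coordinates $(w,v)\mapsto wv$ preserve the Lebesgue measure. The forms $df_r\wedge du_r\wedge\eta$ and $df_r\wedge dw$ are therefore, up to sign, the volume form of $\H^n$ multiplied by $\det ZG_r$ and by $\det(\nabla_HG_r)_V$. The quotient of these factors is the density of $du_r\wedge\eta$ with respect to $dw$ on $\Si^r$. This gives \eqref{fubini}.

Now consider $G^{p,r}(q)=r^{-1}\big(G_r(p\,\delta_rq)-G_r(p)\big)$. Its horizontal gradient tends to $\nabla_HG(p)$, and $TG^{p,r}\to0$ by \eqref{dotG}. Hence $G^{p,r}$ converges to $q\mapsto\nabla_HG(p)z_q$ in the Euclidean $C^1_{\rm loc}$ topology, uniformly in $p$. Inside a fixed Euclidean box, and for small $r$, all level sets of $G^{p,r}$ are then graphs over the coordinates $(\zeta,t)$ with a uniform Lipschitz constant. The measure $(\nu^r_s)_{p,r}$ is the one defined by $\eta$ on the level set of value $r^{-1}((0,s)-G_r(p))$. This proves \eqref{upper}. If $p\in\Gamma_s$, this value is $O(\alpha_r(p))$ and tends to zero. The graphs then converge in $C^1$ to $\ker\nabla_HG(p)\times\R$, which proves the last claim.
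\end{proof}

We now compute how $\nu^r_s$ varies with $r$. Define
\[
V_r=-\sum_i\big((ZG_r)^{-1}\der_rG_r\big)_iZ_i,\qquad b_r=d\theta(V_r,T').
\]
Since $d\theta(\cdot,T)=0$, \eqref{dotG} and \eqref{basis} give
\begin{equation}\label{Vb}
|V_r|\leq C\alpha_r,\qquad|b_r|\leq C\alpha_r^2/r .
\end{equation}
Decreasing $r_0$, we assume that $|V_r|\leq1$ for $r\leq r_0$.

\begin{Lem}\label{lem:variation}
Let $0<r_1<r_2\leq r_0$ and let $\chi$ be smooth with compact support in $[r_1,r_2]\times\H^n$. Then
\begin{equation}\label{variation}
\nu^{r_2}_s(\chi(r_2,\cdot))-\nu^{r_1}_s(\chi(r_1,\cdot))=\int_{r_1}^{r_2}\!\!\int(\der_r\chi+V_r\chi+b_r\chi)\,d\nu^r_s\,dr .
\end{equation}
\end{Lem}
\begin{proof}
The set $\{(r,p):r_1\leq r\leq r_2,\ G_r(p)=(0,s)\}$ is a $C^1$ manifold with boundary. Its tangent space has the basis $\der_r+V_r,T',K_1',\dots,K'_{2n-m}$, on which $dr\wedge\eta$ takes the value $1$. All the forms $\theta,d\zeta_j$ vanish on $\der_r+V_r$, and all the $d\zeta_j$ vanish on $T'$. Therefore
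\[
d(\chi\eta)=d\chi\wedge\eta+\chi\,d\theta\wedge d\zeta_1\wedge\dots\wedge d\zeta_{2n-m}
\]
takes the value $\der_r\chi+V_r\chi+b_r\chi$ on this basis. Now \eqref{variation} is Stokes' theorem.
\end{proof}

\subsection{The error measure}
Let $e_s$ be the measure $|b_r|\,d\nu^r_s\,dr$ on $(0,r_0]\times\H^n$, and let $\|e_s\|$ be its total mass. The next lemma is the only point in the proof of Theorem~\ref{thm:blowup} where $k<n$ is used.

\begin{Lem}\label{lem:square}
We have $\int_{\R^\ell}\|e_s\|\,ds<\infty$.
\end{Lem}
\begin{proof}
By \eqref{fubini} and \eqref{Vb}, it suffices to show that
\begin{equation}\label{square}
\int_0^{r_0}\int_\W\alpha_r(\Phi^r(w))^2\,dw\,\frac{dr}r<\infty .
\end{equation}

{\em Step 1.} We bound $\alpha_r$ on $\Si^r$ in terms of the data on $\Si$. Let $\Psi=(\phi,u\circ\Phi)$. Fix $r$ and $w$, and write $v=\phi^r(w)$ and $w_h=w\cdot(0,r^2h)$. Since $\int f(w_hv)\varphi(h)\,dh=0$, \eqref{graphest} gives
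\[
|v-\phi(w)|\leq\tfrac14|v-\phi(w)|+\tfrac54\int|\phi(w_h)-\phi(w)|\varphi(h)\,dh .
\]
Moreover, $G$ is Lipschitz along the cosets of $\V$, so that
\[
|G(w_hv)-G(wv)|\leq|G(\Phi(w_h))-G(\Phi(w))|+C|v-\phi(w_h)|+C|v-\phi(w)|.
\]
Since $G\circ\Phi=(0,u\circ\Phi)$, these two estimates yield
\begin{equation}\label{alphaPsi}
\alpha_r(\Phi^r(w))\leq\frac Cr\int_{-1}^1|\Psi(w_h)-\Psi(w)|\,dh .
\end{equation}
Outside a compact set, $\Psi$ is a linear function of the horizontal coordinates of $w$. Subtracting this function, we get a continuous $\Psi_0$ with compact support and with the same vertical increments. Let $\widehat\Psi_0$ be its Fourier transform in $t$, with dual variable $\lambda$. We have $\int_0^\infty|e^{i\lambda r^2h}-1|^2r^{-3}dr=c|\lambda h|$. By \eqref{alphaPsi} and Plancherel's theorem, the integral in \eqref{square} is at most $C\int|\lambda||\widehat\Psi_0|^2$.

{\em Step 2.} Since $k<n$, the fields $X_n$ and $Y_n$ are tangent to $\W$ and commute with $\V$. For $Z\in\{X_n,Y_n\}$ and $a\in\R$ we thus have $w\exp(aZ)\,\phi(w)=\Phi(w)\exp(aZ)$. At this point $|f|\leq C|a|$. By \eqref{graphest}, $|\phi(w\exp(aZ))-\phi(w)|\leq C|a|$, and the same bound follows for $u\circ\Phi$. Hence $X_n\Psi_0$ and $Y_n\Psi_0$ are bounded, with compact support.

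After the Fourier transform, $X_n$ and $Y_n$ become skew-symmetric operators $\widehat X,\widehat Y$ in the horizontal variables, with commutator $i\lambda$. For $F\in C_c^\infty(\W)$ and each $\lambda$ this gives
\[
|\lambda|\,\|\widehat F\|_2^2=|\langle[\widehat X,\widehat Y]\widehat F,\widehat F\rangle|\leq\|\widehat X\widehat F\|_2^2+\|\widehat Y\widehat F\|_2^2 .
\]
We integrate in $\lambda$ and apply this to the mollifications of $\Psi_0$ in the group $\W$. By Fatou's lemma, $\int|\lambda||\widehat\Psi_0|^2\leq C(\|X_n\Psi_0\|_2^2+\|Y_n\Psi_0\|_2^2)<\infty$.
\end{proof}

\begin{Lem}\label{lem:balls}
Let $B_i=B(p_i,\rho_i)$ be finitely many balls with $\rho_i\leq r_0/2$, and let $\widehat B_i=(0,2\rho_i]\times B(p_i,5\rho_i)$. Then
\begin{equation}\label{balls}
\nu^r_s\Big(\bigcup_iB_i\Big)\leq C\sum_i\rho_i^D+e_s\Big(\bigcup_i\widehat B_i\Big)\qquad\text{for }0<r\leq\min_i\rho_i .
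\end{equation}
\end{Lem}
\begin{proof}
Consider the smooth functions
\[
\chi_i(r,p)=\kappa\Big(\frac{\|p_i^{-1}p\|-r}{\rho_i}\Big)\,\kappa\Big(\frac r{\rho_i}\Big),\qquad\chi=1-\prod_i(1-\chi_i).
\]
We have $0\leq\chi\leq1$. The function $\chi$ vanishes outside $\bigcup\widehat B_i$ and at $r=r_0$, and it equals $1$ on $\bigcup B_i$ when $r\leq\min\rho_i$. Since $|V_r|\leq1$ and $\kappa'\leq0$, the first factor of $\chi_i$ has nonnegative derivative along $\der_r+V_r$. Therefore
\[
(\der_r+V_r)\chi\geq-C\sum_i\rho_i^{-1}\mathbf 1_{[\rho_i,2\rho_i]\times B(p_i,5\rho_i)} .
\]
Now apply \eqref{variation} between $r$ and $r_0$, and bound the resulting terms by \eqref{upper}.
\end{proof}

\subsection{Proof of the coarea formula}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
By Lemma~\ref{lem:square}, $\|e_s\|<\infty$ for a.e.\ $s$. For such $s$,
\[
\varepsilon_s(\rho):=e_s((0,\rho]\times\H^n)\to0\qquad\text{as }\rho\to0 .
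\]

{\em Step 1.} For each compact set $F$, \eqref{balls} gives
\begin{equation}\label{dominate}
\nu^r_s(F)\leq C_F+\|e_s\|\qquad\text{for all }r\leq r_0/2 .
\end{equation}
We apply \eqref{variation} to a function $\chi\in C_c^\infty(\H^n)$ independent of $r$. It shows that $\nu^r_s(\chi)$ has a limit as $r\to0$. Hence $\nu^r_s$ converges to a Radon measure $\nu_s$, which is supported in $\Gamma_s$.

The values of $s$ for which $\Gamma^r_s$ meets a given compact set stay bounded. By \eqref{dominate} and Lemma~\ref{lem:square}, we may thus let $r\to0$ in \eqref{fubini} by dominated convergence. This proves (iii).

{\em Step 2.} Let a compact set $F$ be covered by finitely many open balls of radii $\rho_i\leq\rho$. Letting $r\to0$ in \eqref{balls}, we get $\nu_s(F)\leq C\sum\rho_i^D+\varepsilon_s(2\rho)$. Optimizing the cover and letting $\rho\to0$ gives $\nu_s(F)\leq C\psi^D(F)$. Now (i) follows by inner regularity.

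{\em Step 3.} We claim that, for $\psi^D$-a.e.\ $p$,
\begin{equation}\label{smallerror}
e_s\big((0,\rho]\times B(p,\rho)\big)=o(\rho^D)\qquad\text{as }\rho\to0 .
\end{equation}
Let $E_\delta$ be the set where the left side exceeds $\delta\rho^D$ for arbitrarily small $\rho$. Given $\bar\rho>0$, the $5r$-covering theorem provides disjoint balls $B(p_i,\rho_i)$ of this kind, with $\rho_i\leq\bar\rho$, whose fivefold enlargements cover $E_\delta$. Then $\delta\sum\rho_i^D\leq\varepsilon_s(\bar\rho)$. Hence $\psi^D(E_\delta)=0$, as claimed.

{\em Step 4.} Let $p\in\Gamma_s$ satisfy \eqref{smallerror}. Fix $R\geq1$ and $\chi\in C_c^\infty(B(0,R))$, and set $\chi^\rho(q)=\chi(\delta_{1/\rho}(p^{-1}q))$. By \eqref{balls} for a single ball, $\nu^r_s(B(p,R\rho))=O(\rho^D)$ uniformly in $r\leq\rho$. Therefore \eqref{variation} gives
\[
\begin{split}
|\nu_s(\chi^\rho)-\nu^\rho_s(\chi^\rho)|\leq{}&\frac C\rho\,\sup_{r\leq\rho}\|V_r\|_\infty\int_0^\rho\nu^r_s(B(p,R\rho))\,dr\\
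&+C\,e_s\big((0,\rho]\times B(p,R\rho)\big),
\end{split}
\]
which is $o(\rho^D)$ by \eqref{dotG}, \eqref{Vb} and \eqref{smallerror}. On the other hand, $\rho^{-D}\nu^\rho_s(\chi^\rho)\to\nu^{\nabla_HG(p)}(\chi)$ by Lemma~\ref{lem:basic}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarea}]
{\em Step 1.} Assume first that $\Si=\{f=0\}$ and that $G=(f,u)$ is adapted. By Lemma~\ref{lem:m}, the function $\mathfrak d(M)=\mathfrak m(\nu^M)$ is continuous and positive on $\cM$. By the same lemma and Theorem~\ref{thm:blowup}(ii), the Federer density of $\nu_s$ equals $\mathfrak d(\nabla_HG)$ at $\psi^D$-almost every point of $\Gamma_s$. The exceptional set is also $\nu_s$-negligible, by (i). Thus Theorem~\ref{thm:federer} gives
\[
\nu_s=\mathfrak d(\nabla_HG)\,\psi^D\res\Gamma_s\qquad\text{for a.e. }s .
\]
By (iii) and \eqref{area}, for all $h\in C_c(\H^n)$ we obtain
\begin{equation}\label{almost}
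\int_{\R^\ell}\int_{\Gamma_s}h\,d\psi^D\,ds=\int_\Si h(p)\,\frac{j(\nabla_HG(p))}{\mathfrak d(\nabla_HG(p))\,\mathcal A(T_p\Si)}\,d\psi^{Q-k}(p).
\end{equation}
The monotone class theorem extends this identity, and the measurability of the inner integral, to Borel functions $h\geq0$. The fraction in \eqref{almost} depends only on the matrix $M=\nabla_HG(p)$. The linear map $q\mapsto Mz_q$ is adapted too. Applying \eqref{almost} to it, we see that this fraction equals $\cC(T_p\Si,D_\Si u(p))$. So \eqref{coarea} holds.

{\em Step 2.} Let now $\Si$ be arbitrary, let $u\in C^1_H(\H^n;\R^\ell)$, and let $D_\Si u(p_0)$ be onto. After a translation we have $p_0=0$ and $u(0)=0$. If $f$ defines $\Si$ near $0$ and $G=(f,u)$, then $L=\nabla_HG(0)$ has rank $m$. After a rotation and a linear change of $f$, we have $L_V=I$. The first $k$ columns of $L$ are independent, so we can choose $Z_{k+1},\dots,Z_m$ such that $\det L_Z\neq0$. Let $\cM$ be a small closed ball around $L$. By \eqref{taylor}, the map
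\[
p\mapsto Lz_p+\kappa(\|p\|/\rho)\,\big(G(p)-Lz_p\big)
\]
is adapted when $\rho$ is small, and it equals $G$ on $B(0,\rho)$. By Step~1, \eqref{coarea} holds for all $h$ that vanish outside a neighbourhood of $p_0$.

{\em Step 3.} Let $u$ be Lipschitz. By Theorem~\ref{thm:rademacher} and Lemma~\ref{lem:cover}, neither side of \eqref{coarea} is affected by negligible sets, or by the set where $D_\Si u$ is not onto. By the theorems of Lusin and Egorov, almost all of the remaining set is a countable disjoint union of compact sets on which the differential of $u$ is continuous and the remainder is uniform. On each of them, by Theorem~\ref{thm:whitney}, $u$ and $D_\Si u$ agree with a map in $C^1_H(\H^n;\R^\ell)$ and its tangential differential. We apply Step~2 to these maps and add the resulting identities.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:cover}(a), whose proof does not use the regularity of $\Si$, Theorem~\ref{thm:coarea} extends at once to sets that are covered, up to a $\psi^{Q-k}$-negligible set, by countably many $C^1_H$ submanifolds of codimension $k<n$.
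\end{rem}

\section{Negligibility of almost every slice in the critical codimension}\label{sec:neglig}

This section contains the proof of Theorem~\ref{thm:neglig}. The construction takes place in the plane of the variables $w=(y,t)\in\R^2$, where $|E|$ denotes the Lebesgue measure. Let $\Om=(0,1)^2$ and set
\[
W^\phi=\der_y+\phi\,\der_t,\qquad[v]=\sup_{y,\;t\neq t'}\frac{|v(y,t)-v(y,t')|}{|t-t'|^{1/2}} .
\]
The field $W^\phi$ represents the horizontal direction on the intrinsic graph of $\phi$, see \cite{ASV}. Let $\cP$ be the set of pairs $(\phi,g)$ such that
\[
\phi\in C_c^\infty(\Om),\qquad g-y\in C_c^\infty(\Om),\qquad\|W^\phi g-1\|_\infty<\tfrac12 .
\]
Such a function $g$ increases along the integral curves of $W^\phi$, hence $g(\Om)\subset(0,1)$. We equip $\cP$ with the distance
\[
\varrho\big((\phi,g),(\phi',g')\big)=\sum_{v\in\{\phi,g\}}\Big(\|v'-v\|_\infty+[v'-v]+\|W^{\phi'}v'-W^\phi v\|_\infty\Big).
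\]

The first lemma adds one oscillation to a pair. Its main feature is that $W^\phi g$ is left almost unchanged, while the distribution of $g$ acquires a bias.

\begin{Lem}\label{lem:step}
Let $(\phi,g)\in\cP$, let $\beta,\ep,\delta\in(0,1)$ and let $\bar\chi:\R^2\to[0,1]$ be smooth. There exist $\chi\in C_c^\infty(\Om)$ and a continuous function $\mu$, with
\[
0\leq\chi\leq\bar\chi,\qquad|\Om\cap\{\chi\neq\bar\chi\}|<\delta,\qquad\ep\beta\chi^2/16\leq\mu\leq1,
\]
and, for all small $r>0$, pairs $(\phi_r,g_r)\in\cP$ with the following properties.
\begin{itemize}
\item[(i)] $|\phi_r-\phi|+r^2|\der_t(\phi_r-\phi)|\leq10\beta r$ and $|g_r-g|+r^2|\der_t(g_r-g)|\leq10\ep r$.
\item[(ii)] $W^{\phi_r}g_r=W^\phi g+O(r)$ and $W^{\phi_r}\phi_r=W^\phi\phi+\beta^2\xi_r+O(r)$ uniformly, where $|\xi_r|\leq3\chi$.
\item[(iii)] As $r\to0$, we have $\xi_r\rightharpoonup0$ and $\cos(\beta g_r/r)\rightharpoonup-\mu$ weakly in $L^2(\Om)$.
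\end{itemize}
\end{Lem}
\begin{proof}
Write $W=W^\phi$. The constants in $O(\cdot)$ may depend on all the data, but not on $r$.

{\em Step 1.} Divide $\Om$ into finitely many open strips $\{a<y<a'\}$. On each strip, let $\tau$ be the solution of $W\tau=0$ with $\tau(a,t)=t$. If the strips are thin, then $\frac12\leq\der_t\tau\leq2$. Since $Wg>0$, the pair $(g,\tau)$ is a system of coordinates on each strip. We obtain $\chi$ by multiplying $\bar\chi$ by a cut-off function that vanishes near the boundaries of the strips. Set
\[
\sigma=\frac{\beta g}r,\qquad\vartheta=\frac\tau{r^2},\qquad b=\tfrac12\chi\sin\sigma,\qquad A=\frac{\chi\,Wg}{2\,\der_t\tau},
\]
so that $|b|\leq\frac12$ and $|A|\leq\frac32\chi$. The equation
\begin{equation}\label{Theta}
\Theta+b\sin\Theta=\vartheta
\end{equation}
defines $\Theta$ as a smooth function of $(b,\vartheta)$. We put
\begin{equation}\label{perturb}
\phi_r=\phi+\beta r\,A\cos\sigma\sin\Theta,\qquad g_r=g+\ep r\,\chi\cos\Theta .
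\end{equation}
Both perturbations belong to $C_c^\infty(\Om)$. We have $\der_t\sigma=O(r^{-1})$, and \eqref{Theta} gives $|\der_t\Theta|\leq4r^{-2}+O(r^{-1})$. This implies (i) for small $r$.

{\em Step 2.} Let $W_r=W^{\phi_r}=W+(\phi_r-\phi)\der_t$. For a smooth function $v$ independent of $r$ we have $W_rv=Wv+O(r)$. In particular
\[
W_r\sigma=\frac\beta r\,Wg+O(1),\qquad W_rb=\frac\beta r\,\frac{\chi\,Wg}2\cos\sigma+O(1).
\]
Since $W\tau=0$, the choice of $A$ gives
\[
W_r\vartheta=\frac{(\phi_r-\phi)\,\der_t\tau}{r^2}=\frac\beta r\,\frac{\chi\,Wg}2\cos\sigma\sin\Theta .
\]
Differentiating \eqref{Theta}, we find that the terms of order $1/r$ cancel:
\[
(1+b\cos\Theta)\,W_r\Theta=W_r\vartheta-\sin\Theta\;W_rb=O(1).
\]
So $W_r\Theta=O(1)$. Differentiating \eqref{perturb} now gives (ii), with
\[
\xi_r=-A\,Wg\,\sin\sigma\sin\Theta .
\]
In particular, $(\phi_r,g_r)\in\cP$ for small $r$.

{\em Step 3.} Let $F(w,\sigma,\vartheta)$ be continuous on the closure of a strip, and $2\pi$-periodic in $\sigma$ and $\vartheta$. Then $F(w,\beta g/r,\tau/r^2)$ converges weakly to the mean of $F(w,\cdot,\cdot)$. Indeed, for trigonometric polynomials this is the Riemann--Lebesgue lemma in the coordinates $(g,\tau)$, and the general case follows by uniform approximation.

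We compute the means, denoted by $\langle\cdot\rangle$, in the variables $(\sigma,\Theta)$. By \eqref{Theta},
\[
d\sigma\,d\vartheta=(1+\tfrac12\chi\sin\sigma\cos\Theta)\,d\sigma\,d\Theta .
\]
This density is even in $\Theta$, so $\xi_r\rightharpoonup0$. Next, $\beta g_r/r=\sigma+a\cos\Theta$ with $a=\ep\beta\chi\in[0,1]$. We have
\[
\big\langle\cos(\sigma+a\cos\Theta)\,(1+\tfrac12\chi\sin\sigma\cos\Theta)\big\rangle=-\tfrac14\chi\,\big\langle\cos\Theta\,\sin(a\cos\Theta)\big\rangle=:-\mu .
\]
Finally, $\cos\Theta\sin(a\cos\Theta)\geq\frac a2\cos^2\Theta$, whence $\mu\geq\ep\beta\chi^2/16$.
\end{proof}

We now superpose many oscillations, switching them off where $W^\phi\phi$ has moved too far.

\begin{Lem}\label{lem:block}
There is an absolute constant $C_0$ with the following property. Given $(\phi,g)\in\cP$ and $\ep\in(0,1)$, there exist $(\phi',g')\in\cP$ and an open set $O\subset\R$ such that
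\[
\varrho\big((\phi,g),(\phi',g')\big)\leq C_0\ep,\qquad\cL^1(O)<\ep,\qquad|\{w\in\Om:g'(w)\notin O\}|<\ep .
\]
\end{Lem}
\begin{proof}
Let $N$ be a large integer and let $\beta=N^{-1/3}\leq\ep$.

{\em Step 1.} We define pairs $(\phi_j,g_j)$ for $0\leq j\leq N$, starting from $(\phi,g)$. Write $W_j=W^{\phi_j}$ and $\Delta_j=W_j\phi_j-W_0\phi_0$. Given $(\phi_{j-1},g_{j-1})$, we apply Lemma~\ref{lem:step} with the parameters $\beta$, $\ep$, $\delta=1/N$ and with $\bar\chi=\kappa(\Delta_{j-1}^2/\ep^2)$. We get functions $\chi_j$, $\mu_j$ and, after choosing $r=r_j$, the pair $(\phi_j,g_j)$. Set
\[
P_j(s)=\sum_{i=1}^j\cos(\beta s/r_i),\qquad R_j=P_j(g_j)+\sum_{i=1}^j\mu_i .
\]
We take $r_j\leq r_{j-1}/2$ (with $r_0=1$) so small that the errors $O(r)$ in (ii) are at most $\ep/N$, and that
\begin{equation}\label{moments}
\int_\Om\Delta_j^2\leq10j\beta^4,\qquad\int_0^1P_j^2\leq j,\qquad\int_\Om R_j^2\leq5j .
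\end{equation}
This is possible by induction. Indeed, as $r_j\to0$, each of the three functions is the sum of the previous one, of a term tending to zero uniformly, and of a term tending to zero weakly. The last term is
\[
\beta^2\xi_{r_j},\qquad\cos(\beta s/r_j),\qquad\cos(\beta g_j/r_j)+\mu_j
\]
respectively. It is bounded by $3\beta^2$, $1$ and $2$, and in the second case its mean square tends to $\frac12$.

{\em Step 2.} We estimate the distance from $(\phi,g)$ to $(\phi',g')=(\phi_N,g_N)$. The function $\chi_j$ vanishes where $|\Delta_{j-1}|\geq2\ep$. By induction, $|\Delta_j|\leq2\ep+3\beta^2+j\ep/N\leq6\ep$. Also $|W_Ng_N-W_0g_0|\leq\ep$. By (i) and $\beta\leq\ep$, the $j$-th perturbation $v_j$ of either function satisfies
\[
|v_j|\leq10\ep r_j,\qquad|v_j(y,t)-v_j(y,t')|\leq20\ep\min\{r_j,|t-t'|/r_j\}.
\]
Since $r_j\leq r_{j-1}/2$, the sum of these minima is at most $4|t-t'|^{1/2}$. This gives the bound on $\varrho$, with $C_0$ independent of $N$.

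{\em Step 3.} By \eqref{moments} and Chebyshev's inequality, for every $j$ we have
\[
|\Om\cap\{\chi_j\neq1\}|\leq\gamma_N:=10\ep^{-2}N^{-1/3}+N^{-1}.
\]
Hence, outside a subset of $\Om$ of measure at most $2\gamma_N$, at least half of the functions $\chi_j$ equal $1$. At these points
\[
\sum_{j=1}^N\mu_j\geq\frac{N\ep\beta}{32}=2\Lambda,\qquad\text{where }\Lambda:=\frac{\ep N^{2/3}}{64}.
\]
Let $O=\{s\in(0,1):P_N(s)<-\Lambda\}$. By \eqref{moments}, $\cL^1(O)\leq N/\Lambda^2$. On the other hand, $g_N\in O$ wherever $\sum\mu_j\geq2\Lambda$ and $|R_N|<\Lambda$. Thus
\[
|\{w\in\Om:g_N(w)\notin O\}|\leq2\gamma_N+5N/\Lambda^2 .
\]
Both $\gamma_N$ and $N/\Lambda^2$ tend to zero as $N\to\infty$, so it remains to choose $N$ large.
\end{proof}

The last lemma shows that limits of pairs are intrinsically $C^1$. For the graph itself this is close to results of \cite{ASV}; we need it for the slicing function too. Let $(\phi_i,g_i)$ be a Cauchy sequence in $\cP$. Denote by $\phi$, $g$, $\phi^*$, $g^*$ the uniform limits of $\phi_i$, $g_i$, $W^{\phi_i}\phi_i$, $W^{\phi_i}g_i$. We regard them as functions of $(y_1,t)$ on $\W=\{x=0\}\subset\H^n$, and we set
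\[
\Phi(y,t)=(0,y,t)\cdot(\phi(y_1,t)e_1,0,0).
\]

\begin{Lem}\label{lem:limit}
For $v\in\{\phi,g\}$ there is $\tilde v\in C^1_H(\H^n)$ such that $\tilde v\circ\Phi=v$ and $(Y_1\tilde v)\circ\Phi=v^*$, while the other horizontal derivatives of $\tilde v$ vanish on $\Phi(\W)$. Moreover, $\Phi(\W)$ is a $C^1_H$ submanifold of codimension $n$, with tangent groups
\begin{equation}\label{tangent}
\{x_1=\phi^*y_1,\ x_2=\dots=x_n=0\}.
\end{equation}
\end{Lem}
\begin{proof}
Let $w=(y,t)$, $w'=(y',t')$ and $\rho=d(\Phi(w),\Phi(w'))$. The vertical coordinate of $\Phi(w)^{-1}\Phi(w')$ is $t'-t-\frac12(\phi(w)+\phi(w'))(y_1'-y_1)$. Hence
\begin{equation}\label{close}
|y_1'-y_1|+|\phi(w')-\phi(w)|\leq C\rho,\qquad|t'-t-\phi(w)(y_1'-y_1)|\leq C\rho^2 .
\end{equation}
The integral curve of $W^{\phi_i}$ through $(y_1,t)$ is the graph of a function $\gamma_i$. Its first and second derivatives are the values of $\phi_i$ and $W^{\phi_i}\phi_i$ along the curve, so they are uniformly bounded. A subsequence converges to a function $\gamma$ such that
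\[
|\gamma(y_1')-t-\phi(w)(y_1'-y_1)|\leq C\rho^2,\qquad
v(y_1',\gamma(y_1'))-v(y_1,t)=\int_{y_1}^{y_1'}v^*(a,\gamma(a))\,da .
\]
The integral equals $v^*(w)(y_1'-y_1)+o(\rho)$, since $v^*$ is uniformly continuous. By \eqref{close}, $|\gamma(y_1')-t'|\leq C\rho^2$. Furthermore $[v-v_i]\to0$ and each $v_i$ is Lipschitz in $t$, so the vertical increments of $v$ of length $h$ are $o(|h|^{1/2})$. Altogether,
\[
v(w')-v(w)-v^*(w)(y_1'-y_1)=o(\rho)
\]
uniformly. Theorem~\ref{thm:whitney}, applied on the closed set $\Phi(\W)$, provides $\tilde v$.

The map $f=(x_1-\tilde\phi,x_2,\dots,x_n)$ vanishes on $\Phi(\W)$, where $(X_1f,\dots,X_nf)$ is the identity matrix. Near each point of $\Phi(\W)$, it is therefore injective on the cosets $w\V$. Its zero set coincides there with $\Phi(\W)$, and \eqref{tangent} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neglig}]
Starting from $(\phi_0,g_0)=(0,y)$, we apply Lemma~\ref{lem:block} repeatedly. For $i\geq1$ we obtain pairs $(\phi_i,g_i)$, open sets $O_i$ and compact sets $F_i\subset\Om$ with
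\[
\cL^1(O_i)<2^{-i},\qquad|\Om\setminus F_i|<2^{-i},\qquad g_i(F_i)\subset O_i .
\]
We choose the parameters $\ep$ so small that the distances between consecutive pairs have sum less than $\frac12$. We also require that, after the $i$-th pair, they have sum less than the distance from $g_i(F_i)$ to $\R\setminus O_i$. The sequence is then Cauchy, and its limit satisfies $g^*\geq\frac12$ and $g(F_i)\subset O_i$ for all $i$. The set $F=\bigcup_j\bigcap_{i\geq j}F_i$ has full measure in $\Om$. Its image $g(F)$ is contained in $\bigcap_j\bigcup_{i\geq j}O_i$, so $\cL^1(g(F))=0$.

With the notation of Lemma~\ref{lem:limit}, define
\[
\Si=\Phi\big((0,1)^{n+1}\big),\qquad u=(\tilde g,y_2,\dots,y_\ell).
\]
By \eqref{area}, $0<\psi^{Q-n}(\Si)<\infty$. On the tangent group \eqref{tangent}, the differential $D_\Si u$ is given by $(g^*y_1,y_2,\dots,y_\ell)$, hence it is onto. Let $\Si'$ be the set of the points $\Phi(y,t)\in\Si$ with $(y_1,t)\in F$. It has full measure in $\Si$ by \eqref{area}, and $u(\Si')\subset g(F)\times\R^{\ell-1}$ is negligible. So almost every slice is contained in $\Si\setminus\Si'$. Lemma~\ref{lem:cover}(a) now gives \eqref{eq:neglig}.
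\end{proof}

\begin{rem}
The slices in Theorem~\ref{thm:neglig} are not empty. For instance, when $n=1$, the function $g$ takes every value $s\in(0,1)$ on every segment $(0,1)\times\{t\}$. Moreover, the sum of the distances in the proof can be made as small as we like. Thus the example can be chosen arbitrarily close, in the sense of $\varrho$, to a vertical plane sliced by a linear function.
\end{rem}

\section{Hypersurfaces in other stratified groups}\label{sec:other}

The definitions of $C^1_H$ functions and hypersurfaces make sense in every stratified group. The example in $\H^1$ can be lifted by one more comparison of volumes.

\begin{cor}
Let $\G$ be a stratified group of Hausdorff dimension $Q_\G$ that admits a surjective homogeneous homomorphism $\pi:\G\to\H^1$. There exist a $C^1_H$ hypersurface $\widetilde\Si\subset\G$, with $\psi^{Q_\G-1}(\widetilde\Si)>0$, and $\tilde u\in C^1_H(\G)$, whose tangential differential vanishes nowhere on $\widetilde\Si$, such that
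\[
\psi^{Q_\G-2}\big(\widetilde\Si\cap\tilde u^{-1}(s)\big)=0\qquad\text{for a.e. }s\in\R .
\]
\end{cor}
\begin{proof}
Take $\Si$ and $u$ from Theorem~\ref{thm:neglig} with $n=\ell=1$, and set $\widetilde\Si=\pi^{-1}(\Si)$ and $\tilde u=u\circ\pi$. If $f$ is a local defining function of $\Si$, then $f\circ\pi$ and $u\circ\pi$ have independent horizontal gradients along $\widetilde\Si$. The measure of $\widetilde\Si$ is positive by the area formula \cite[Theorem~1.1]{JNV1}.

Fix a bounded set $U\subset\G$ and a ball $B\subset\H^1$ of radius $r\leq1$. Balls of radius $r$ centred in $U\cap\pi^{-1}(B)$ lie in a bounded set, and inside the preimage of a ball of radius $Cr$. Since $\pi$ is a linear surjection in exponential coordinates, their union has Haar measure at most $Cr^4$. So at most $Cr^{4-Q_\G}$ of them can be disjoint, and $U\cap\pi^{-1}(B)$ is covered by that many balls of radius $2r$. It follows that $\psi^2(E)=0$ implies $\psi^{Q_\G-2}(\pi^{-1}(E))=0$. We apply this to $E=\Si\cap u^{-1}(s)$.
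\end{proof}

\begin{rem}
The corollary applies to all noncommutative stratified groups with two generators, such as the Engel group, and to all noncommutative free stratified groups. In $\H^n$, the condition $k<n$ of Theorem~\ref{thm:coarea} holds exactly when the tangent groups of $\Si$ are generated by their horizontal directions. We do not know whether this property characterizes the validity of the coarea formula on submanifolds of arbitrary stratified groups.
\end{rem}

\end{document}
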